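\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\renewcommand\d{\partial}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\N{\mathbb N}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\mA{\mathbb A}
\newcommand\cA{\mathcal A}
\newcommand\cB{\mathcal B}
\newcommand\cD{\mathcal D}
\newcommand\cF{\mathcal F}
\newcommand\cG{\mathcal G}
\newcommand\cH{\mathcal H}
\newcommand\cJ{\mathcal J}
\newcommand\cL{\mathcal L}
\newcommand\diag{\operatorname{diag}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Hopf bifurcation of viscous detonation waves follows from the ordinary implicit function theorem}
\author{Claude}
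\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Texier and Zumbrun that strong detonations of the reactive compressible Navier--Stokes equations bifurcate to time-periodic ``galloping'' solutions when a pair of eigenvalues crosses the imaginary axis. We add the time average of the flux to the equations, which compensates for the lack of a spectral gap without changing the periodic solutions. We also dilate space together with time, which prevents a loss of derivatives in the mass equation. The result is a smooth Fredholm problem, to which the implicit function theorem applies. No Green function, Evans function or semigroup bounds are used. We obtain existence in exponentially weighted spaces, and uniqueness under a smallness condition in unweighted $H^1$.
\end{abstract}

\tableofcontents

\section{Introduction}

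A detonation front that becomes unstable to one-dimensional perturbations typically starts to pulsate, or ``gallop'' \cite{FW,BMR}. For the reactive Navier--Stokes equations, Texier and Zumbrun \cite{TZ4} proved that the transversal crossing of a pair of eigenvalues gives rise to a branch of time-periodic solutions, unique up to translations. This followed results for viscous shock waves in \cite{TZ2,SS,TZ3}. Their proof, which is the only one known to us (see also the survey \cite{Z}), inverts the linearized period map by means of pointwise bounds on the Green function.

Our aim here is to prove the same theorem, with its localization and uniqueness statements, by elementary means. We show that {\it after two changes in the way the equations are written, the classical proof of the Hopf theorem goes through}. Apart from Sobolev calculus, we use only the implicit function theorem, the stable manifold theorem, and the Fredholm index formula for ordinary differential operators on the line.

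\subsection{The reacting Navier--Stokes equations}

In Lagrangian coordinates, and in a frame moving with speed $s$, the equations of a gas undergoing a one-step reaction are
\begin{equation}\label{rNS}
\left\{\begin{aligned}
(\d_t-s\d_x)\tau-\d_xu&=0,\\
(\d_t-s\d_x)u+\d_xp&=\d_x(\nu\tau^{-1}\d_xu),\\
(\d_t-s\d_x)E+\d_x(pu)&=\d_x\big(\nu\tau^{-1}u\d_xu+\kappa\tau^{-1}\d_xT+qd\tau^{-2}\d_xz\big),\\
(\d_t-s\d_x)z+k\phi(T)z&=\d_x(d\tau^{-2}\d_xz).
\end{aligned}\right.
\end{equation}
The unknowns are the specific volume $\tau>0$, the velocity $u$, the total energy $E$ and the reactant fraction $z$. The internal energy is $e=E-\frac12u^2-qz>0$. The constants $\nu,\kappa,d,k$ are positive, and $q\in\R$.

Setting $U=(\tau,w)$ and $w=(u,E,z)$, we write \eqref{rNS} as
\begin{equation}\label{symb}
\d_tU+\d_x\big(F(U)-B(U)\d_xU\big)=G(U),
\end{equation}
with $F=(-u,p,pu,0)-sU$ and $G=(0,0,0,-k\phi(T)z)$. The last three components of a vector $f\in\C^4$ are denoted by $f_w$.

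\subsection{Assumptions}

\begin{ass}\label{gas}
The gas is ideal: $p=\Gamma e/\tau$ and $T=e/c$, with constants $\Gamma,c>0$.
\end{ass}

\begin{ass}\label{ign}
The function $\phi$ is smooth, with $\phi(T)=0$ for $T\le T_i$ and $\phi(T)>0$ for $T>T_i$.
\end{ass}

Viewing $p$ as a function of $(\tau,e)$, we have $p_\tau<0<p_e$, and the sound speed is $\sigma=(pp_e-p_\tau)^{1/2}$. Moreover $B=\diag(0,b)$, where
$$
b=\begin{pmatrix}
\nu/\tau&0&0\\
(\nu-\kappa/c)u/\tau&\kappa/(c\tau)&qd/\tau^2-q\kappa/(c\tau)\\
0&0&d/\tau^2
\end{pmatrix}.
$$
Only the middle row has off-diagonal entries. Hence, for states and parameters in a compact set, and for $\Sigma=\diag(1,\varsigma,1)$ with $\varsigma>0$ small, there is $c_0>0$ such that
\begin{equation}\label{parab}
\Re\,(\Sigma b\,\xi,\xi)\ge c_0|\xi|^2,\qquad \xi\in\C^3.
\end{equation}

\subsection{Strong detonations}

The total flux $J=F(U)-B(U)U'$ of a stationary solution satisfies $J'=G(U)$. Thus $J_1,J_2,J_3$ are constant, and $J_1=-u-s\tau$ determines $\tau$ from $u$. What remains is the traveling-wave ODE
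\begin{equation}\label{tw}
w'=b(U)^{-1}(F(U)-J)_w,\qquad J_4'=-k\phi(T)z,\qquad (w,J_4)\in\R^4.
\end{equation}

\begin{defi}\label{det}
A family of viscous strong detonations consists of parameters $(s,\nu,\kappa,d,k,q)(\e)$, smooth in $\e$, ignition functions $\phi^\e(T)$, smooth in $(\e,T)$, and stationary solutions $\bar U^\e$ of \eqref{symb}, smooth in $\e$ with values in $L^\infty$. Each $\bar U^\e$ is a connecting orbit of \eqref{tw}, with endstates $U^\e_\pm$ at $\pm\infty$ satisfying
\begin{equation}\label{ends}
z_-=0,\quad z_+=1,\qquad T_+<T_i<T_-,\qquad 0<\sigma_+<s<\sigma_-.
\end{equation}
\end{defi}

This is the class of waves studied in \cite[Section 1.4]{TZ4}. We write $\bar U=\bar U^0$ and assume transversality:
\begin{itemize}
\item[(T)] At $\e=0$, the unstable manifold of \eqref{tw} at $U_-$ and the stable manifold at $U_+$ intersect transversally along $\bar U$.
\end{itemize}

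\subsection{The spectral condition}

The linearized flux and the linearized operator about $\bar U^\e$ are
$$
\begin{aligned}
\cA(\e)V&=A^\e V-B(\bar U^\e)V',\qquad
A^\e V=\d_UF(\bar U^\e)V-(\d_UB(\bar U^\e)V)(\bar U^\e)',\\
L(\e)V&=-(\cA(\e)V)'+\d_UG(\bar U^\e)V.
\end{aligned}
$$
We consider $L(\e)$ on $L^2(\R)$ with domain $H^2(\R)$. The passage of a single pair of eigenvalues through the imaginary axis is expressed as follows.
\begin{itemize}
\item[(S)] For small $\e$, $L(\e)$ has eigenvalues $\lambda_\pm(\e)=\gamma(\e)\pm i\zeta(\e)$, continuous in $\e$, with
$$\gamma(0)=0,\qquad \zeta_0:=\zeta(0)>0,\qquad \gamma'(0)\ne0.$$
The eigenvalues $\pm i\zeta_0$ of $L(0)$ are algebraically simple, and they are its only nonzero imaginary eigenvalues.
\end{itemize}

\subsection{Results}

Let $\omega\in C^2(\R)$ be a weight such that
\begin{equation}\label{weight}
1\le\omega(x)\le e^{\theta_0\sqrt{1+x^2}},\qquad |\omega'|+|\omega''|\le C\omega,
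\end{equation}
and let $\|f\|_{H^2_\omega}=\|\omega^{1/2}f\|_{H^2}$. This norm is equivalent to $\sum_{j\le2}\|\omega^{1/2}\d_x^jf\|_{L^2}$. Set $P_0=2\pi/\zeta_0$.

\begin{theo}\label{main}
Under Assumptions {\rm\ref{gas}} and {\rm\ref{ign}}, consider a family of viscous strong detonations for which {\rm(T)} and {\rm(S)} hold. Let $\omega$ satisfy \eqref{weight} with $\theta_0>0$ sufficiently small.

{\rm(i)} There are $r_0,C>0$, smooth functions $\e(r)$ and $P(r)$ on $[0,r_0)$ with $\e(0)=0$ and $P(0)=P_0$, and solutions $\tilde U^r$ of \eqref{symb} at $\e=\e(r)$, of period $P(r)$ in time, such that
\begin{equation}\label{size}
C^{-1}r\le\|\tilde U^r(\cdot,t)-\bar U^{\e(r)}\|_{H^2_\omega}\le Cr\qquad\mbox{for all }t.
\end{equation}
The map $(r,t)\mapsto\tilde U^r(\cdot,t)-\bar U^{\e(r)}$ is $C^1$ with values in $H^2_\omega$.

{\rm(ii)} Given $0<P_1<P_2<\infty$, there is $\delta>0$ with the following property. Let $|\e|<\delta$, and let $\tilde U$ be a time-periodic solution of \eqref{symb}, with period in $[P_1,P_2]$, such that
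$$\tilde U-\bar U^\e\in C(\R;H^2),\qquad \|\tilde U(\cdot,0)-\bar U^\e\|_{H^1}<\delta.$$
Then, after a translation in $x$ and $t$, either $\tilde U=\bar U^\e$, or $\e=\e(r)$ and $\tilde U=\tilde U^r$ for some $r\in(0,r_0)$.
\end{theo}

This contains the main result of \cite{TZ4}, Theorem 1.18 in the arXiv numbering. Condition (T) is hypothesis (H4) of that paper at $\e=0$, and (S) is its crossing hypothesis, as spelled out in its Sections 5.2 and 5.4. Since the $H^2_\omega$ norm controls the $H^1$ norm, (ii) gives uniqueness in $H^2_\omega$ for every admissible weight, including $\omega\equiv1$. Two hypotheses of \cite{TZ4} are not needed: stability of the waves for $\e<0$, and submultiplicativity of $\omega$.

\subsection{Discussion and open problems}

There are two obstacles to the use of a standard Hopf theorem.

The first is that the essential spectrum of $L(\e)$ touches the origin. On time-periodic functions this affects only the time average $\langle\cdot\rangle$. Let $\cJ$ be the perturbation of the flux. Averaging a conservation law gives $\d_x\langle\cJ\rangle=0$. For $L^2$ functions this is equivalent to $(\d_x-1)\langle\cJ\rangle=0$, and $\d_x-1$ is invertible. We make this replacement in the three fluid equations. We also make it in the reaction equation ahead of the front, where that equation is a conservation law.

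The second is that the mass equation has no smoothing. Normalizing the unknown period by a rescaling of time turns its transport operator into $\alpha\d_t-s(\e)\d_x$. The direction of this operator depends on the parameters, and differentiating in them costs a derivative. We rescale $x$ as well, so that the transport operator stays a multiple of $\d_t-s(0)\d_x$, and we build this fixed operator into the function space.

These two steps replace the resolvent kernel expansions, the Green function bounds, the cancellation estimates and the two-norm reduction of \cite[Sections 3 and 5]{TZ4}, together with the variational estimates taken there from \cite{TZ3}.

The closest earlier work in method is that of Goh and Scheel \cite{GoS} on Cahn--Hilliard fronts. They use Fredholm theory on exponentially weighted time-periodic functions, treat the zero Fourier mode separately, and correct the index by conservation of mass. They point out that this would shorten the proofs for parabolic shocks, and they name detonations as a possible application. Time-periodic functions were used earlier for viscous shocks by Sandstede and Scheel \cite{SS}, and Galdi \cite{Ga} separates the mean from the oscillation for flow past a cylinder. The second obstacle does not arise in these works. Our treatment of the mean is a variant of theirs that needs no weight, which is what gives (ii).

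The final implicit function argument is that of Crandall and Rabinowitz \cite{CR}. The high-frequency estimate uses the quantity $u-\nu\d_x\log\tau$, which goes back to Kanel' \cite{Ka}. The flux variables of Section \ref{sec:bounded} are standard in Evans function theory \cite{Z}. The importance of the linearity of the Lagrangian mass equation was recognized in \cite{TZ3}.

We do not treat the separate theorems of \cite{TZ4} on nonlinear stability and instability of the steady wave, nor the stability of the periodic solutions. Our dilation uses the fact that particle paths are parallel straight lines in these coordinates, and we do not know a substitute in several space dimensions.

\medskip
{\bf Plan of the paper.} Section \ref{sec:strong} collects what is needed about the profiles. In Section \ref{sec:lin} we solve the linearized time-periodic problem, one frequency at a time. Theorem \ref{main} is proved in Section \ref{sec:bif}.

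\section{Strong detonations}\label{sec:strong}

Linearize \eqref{tw} at an endstate, with $e$ as a variable in place of $E$. Since $z_-=0$ and $\phi$ vanishes near $T_+$, the equations for $(z,J_4)$ do not involve $(u,e)$. The linearization is therefore block triangular. Its diagonal blocks, acting on $(u,e)$ and on $(z,J_4)$, are
$$
a^f_\pm=\begin{pmatrix}\tau/\nu&0\\0&c\tau/\kappa\end{pmatrix}
\begin{pmatrix}-s-p_\tau/s&p_e\\p&-s\end{pmatrix},\qquad
a^r_\pm=\begin{pmatrix}-s\tau^2/d&-\tau^2/d\\-k\phi(T)&0\end{pmatrix},
$$
evaluated at $U_\pm$. (For $a^f_\pm$, subtract $u_\pm$ times the momentum equation from the energy equation.)

\begin{lem}\label{blocks}
Each of $a^f_-$ and $a^r_-$ has one positive and one negative eigenvalue. Both eigenvalues of $a^f_+$ have negative real part. The eigenvalues of $a^r_+$ are $-s\tau_+^2/d$ and $0$.
\end{lem}

\begin{proof}
The determinant of $a^f_\pm$ has the sign of $s^2-\sigma_\pm^2$, which is given by \eqref{ends}. At $U_+$ we have $s^2>\sigma_+^2>-p_\tau$, so the trace is negative. Finally, $\det a^r_-<0$, and $a^r_+$ is triangular.
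\end{proof}

Thus the left rest point is hyperbolic, with a two-dimensional unstable manifold. Near the right rest point, the hyperplane $\{J_4=-s\}$ is invariant, and the rest point is a sink within it. This hyperplane is the local stable manifold.

\begin{cor}\label{decay}
There is $\eta>0$ such that, for small $\e$ and all $l\ge0$, $j\ge1$,
$$|\d_\e^l\d_x^j\bar U^\e(x)|\le C_{lj}\,e^{-\eta|x|}.$$
\end{cor}

\begin{proof}
Along the profile, $y=d\tau^{-2}z'$ is the unique bounded solution of
$$y'+(s\tau^2/d)\,y=k\phi(T)z,$$
an equation whose coefficient is uniformly positive. Hence $y$ is smooth in $\e$ with values in $L^\infty$, and so is the whole orbit $(w,J_4)=(w,-sz-y)$. For $x_0$ large and $\e$ small, the orbit therefore stays close to its rest points on $|x|\ge x_0$, and lies in $\{J_4=-s\}$ on $x\ge x_0$. On each of these half-lines it solves an ODE with a hyperbolic rest point.

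We apply the stable manifold theorem with parameters, in the form given by its Lyapunov--Perron proof \cite{CH}. A solution that stays near a hyperbolic rest point on a half-line is determined by the parameter and by the decaying component of its initial value. Its difference from the rest point is a smooth function of these data in the norm $\sup e^{\eta|x|}|\cdot|$, for some $\eta>0$. This bounds $\d_\e^l(\bar U^\e-U^\e_\pm)$, and differentiating \eqref{tw} bounds the $x$-derivatives.
\end{proof}

\section{Resolvent bounds and the time-periodic problem}\label{sec:lin}

In this section $\e=0$, and we omit it from the notation. Barred quantities refer to the profile, and $V=(\tau,w)=(\tau,u,E,z)$ is a perturbation. We write $\|\cdot\|$ for the norm of $L^2(\R)$.

\subsection{The mean flux}

Fix $R>0$ such that $\sup_{x\ge R/2}\bar T(x)<T_i$. Choose a smooth function $\chi\ge0$, equal to $0$ for $x\le R$ and to $1$ for $x\ge R+1$, and set
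$$K(x)=\diag(1,1,1,\chi(x)).$$

\begin{lem}\label{flux}
Let $\beta>0$ and $J\in H^1(\R;\C^4)$. Let $g=(0,0,0,g_4)$, with $g_4=0$ on $[R,\infty)$. Then the equations
$$\beta J'=g\qquad\mbox{and}\qquad\beta J'=g+KJ$$
are equivalent. Each implies that $J_1=J_2=J_3=0$ on $\R$ and $J_4=0$ on $[R,\infty)$.
\end{lem}

\begin{proof}
Under either equation, each component satisfies $J_j'=a(x)J_j$ with $a\ge0$ on the interval stated. Its modulus is nondecreasing and square integrable there, so it vanishes. In particular $KJ=0$.
\end{proof}

For $\lambda\in i\R$, let $K_\lambda=K$ if $\lambda=0$, and $K_\lambda=0$ otherwise. For integers $m\ge1$, define
$$
M_\lambda=\lambda-L-K_\lambda\cA:\ H^{m+1}\to\cB^m,\qquad
\cB^m=H^m(\R;\C)\times H^{m-1}(\R;\C^3).
$$

\subsection{Bounded frequencies}\label{sec:bounded}

We use the following classical result of Palmer \cite{Pa}; for the $L^2$ setting see \cite[Section 3]{Sa}. {\it Let $\mA(x)$ be a continuous matrix function whose limits $\mA_\pm$ at $\pm\infty$ have no eigenvalues on the imaginary axis. Let $n_\pm$ be the number of eigenvalues of $\mA_\pm$ with positive real part. Then $\d_x-\mA:H^1\to L^2$ is Fredholm of index $n_--n_+$, and the elements of its kernel decay exponentially.}

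\begin{prop}\label{modes}
Let $m\ge1$ and $\lambda\in i\R$.
\begin{itemize}
\item[\rm(i)] If $\lambda\ne0,\pm i\zeta_0$, then $M_\lambda$ is an isomorphism.
\item[\rm(ii)] The kernel of $M_{i\zeta_0}$ is spanned by a function $\varphi$, with $\|\varphi\|=1$, that decays exponentially with all its derivatives. The range is $\{f\in\cB^m:\psi(f)=0\}$, where $\psi$ is a bounded functional on $L^2$ with $\psi(\varphi)=1$.
\item[\rm(iii)] $M_0$ is onto, and its kernel is spanned by $\bar U'$.
\end{itemize}
\end{prop}

\begin{proof}
Set $J=\cA V$ and $W=(w,J)\in\C^7$, so that $\tau=-(J_1+u)/s$. The equation $M_\lambda V=f$ becomes
\begin{equation}\label{ode}
w'=\bar b^{-1}(AV-J)_w,\qquad J'=(\d_UG(\bar U)-\lambda)V+K_\lambda J+f,
\end{equation}
which we abbreviate as $W'=\mA(x,\lambda)W+(0,f)$. Conversely, let $W\in H^1$ solve \eqref{ode} with $f\in\cB^m$. Then $W\in H^m$, and the equations for $w$ and $J_1$ give $w,J_1\in H^{m+1}$. Hence $V\in H^{m+1}$ and $M_\lambda V=f$. It thus suffices to study $\d_x-\mA$.

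\smallskip
{\it The case $\lambda\ne0$.} Both limits $\mA_\pm$ belong to the following connected family of matrices. In \eqref{ode}, replace $\bar U$ by any constant state $U_*$ with $\tau_*,e_*>0$, and replace $\d_UG(\bar U)$ by $\diag(0,0,0,-k_*)$, with any $k_*\ge0$. We claim that no member of the family has an eigenvalue $i\xi$ with $\xi\in\R$.

Such an eigenvalue would give a nonzero solution $e^{i\xi x}V$ of the constant-coefficient eigenvalue equation. If $\xi=0$, this says $\lambda V=-(0,0,0,k_*z)$, which is impossible since $\lambda$ is not real. Let $\xi\ne0$, and set $\hat\lambda=\lambda-is\xi\in i\R$. The last equation is $(\hat\lambda+d\tau_*^{-2}\xi^2+k_*)z=0$, so $z=0$. With $e=E-u_*u$, and with $p,p_\tau,p_e$ evaluated at $U_*$, the others are
$$
\hat\lambda\tau=i\xi u,\qquad
\hat\lambda u+i\xi(p_\tau\tau+p_ee)=-\frac{\nu\xi^2}{\tau_*}u,\qquad
\hat\lambda e+i\xi pu=-\frac{\kappa\xi^2}{c\tau_*}e.
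$$
Multiply these by the complex conjugates of $-p_\tau\tau$, $u$ and $(p_e/p)e$, add, and take the real part. This gives $\nu|u|^2+\frac{\kappa p_e}{cp}|e|^2=0$. So $u=e=0$, and the second equation gives $\tau=0$. The claim follows.

By connectedness $n_-=n_+$, so $\d_x-\mA$ has index zero. By (S) it is invertible unless $\lambda=\pm i\zeta_0$, which proves (i). At $\lambda=i\zeta_0$ its kernel is one-dimensional, so its range is the kernel of one bounded functional. Let $\psi(f)$ be the value of this functional at $(0,f)$. Algebraic simplicity means that $\varphi$ is not in the range of $M_{i\zeta_0}$, so we can normalize $\psi(\varphi)=1$. This proves (ii).

\smallskip
{\it The case $\lambda=0$.} The homogeneous system now contains the equations $J_j'=J_j$ for $j\le3$. On the invariant subspace $J_1=J_2=J_3=0$, it is the linearization of \eqref{tw}, with $\chi J_4$ added to the last equation. Hence $\mA_\pm$ is block triangular, with diagonal blocks
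$$
I_3,\ a^f_-,\ a^r_-\quad\mbox{at }-\infty,\qquad
I_3,\ a^f_+,\ a^r_++\diag(0,1)\quad\mbox{at }+\infty.
$$
The last block has eigenvalues $-s\tau_+^2/d$ and $1$. By Lemma \ref{blocks} both limits are hyperbolic, with $n_-=5$ and $n_+=4$. The index is therefore one.

Suppose $M_0V=0$. Lemma \ref{flux}, with $g=\d_UG(\bar U)V$, shows that $(w,J_4)$ solves the linearization of \eqref{tw} about the profile, and that $J_4=0$ for $x\ge R$. This solution is thus tangent to the stable manifold. It decays at $-\infty$, so it is also tangent to the unstable manifold. These manifolds have dimensions $3$ and $2$ in $\R^4$, so by (T) their tangent spaces meet only in the direction of the orbit. Hence $V\in\C\bar U'$. Since the index is one, the kernel is exactly this line and the operator is onto.
\end{proof}

\subsection{High frequencies}

Let $D_\lambda=\lambda-s\d_x$, and set
$$
|V|_{m,\lambda}=\|\tau\|_{H^m}+\|D_\lambda\tau\|_{H^m}+\|w\|_{H^{m+1}}+\|D_\lambda w\|_{H^{m-1}}.
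$$

\begin{lem}\label{high}
For each $m\ge1$ there is $C$ such that $|V|_{m,\lambda}\le C\|M_\lambda V\|_{\cB^m}$ for all $V\in H^{m+1}$ and all $\lambda\in i\R$ with $|\lambda|\ge C$.
\end{lem}

\begin{proof}
Let $f=M_\lambda V$, and take first $m=1$. The last three equations have the form $\lambda w-\bar bw''=f_w+O(|V|+|V'|)$. Take the real part of the $L^2$ product with $-\Sigma w''$. The term in $\lambda$ drops out, and \eqref{parab} bounds $\|w''\|$. The equation then bounds $|\lambda|\|w\|$, so that
\begin{equation}\label{west}
\|w''\|+|\lambda|\|w\|\le C(\|f\|+\|V\|_{H^1}).
\end{equation}

The first equation is $D_\lambda\tau=u'+f_1$. Since $s\bar\tau'=-\bar u'$, it gives
$$
\frac{u'}{\bar\tau}-\frac{\bar u'\tau}{\bar\tau^2}=D_\lambda\Big(\frac\tau{\bar\tau}\Big)-\frac{f_1}{\bar\tau}.
$$
With $e=E-\bar uu-qz$, the second equation is
$$
D_\lambda u+\Big(\frac{\Gamma e}{\bar\tau}-\bar p\,\frac\tau{\bar\tau}\Big)'
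=\nu\Big(\frac{u'}{\bar\tau}-\frac{\bar u'\tau}{\bar\tau^2}\Big)'+f_2.
$$
Therefore $h=u-\nu(\tau/\bar\tau)'\in H^1$ solves the damped transport equation
$$
D_\lambda h+\frac{\bar p}\nu h=f_2-\nu(f_1/\bar\tau)'+O(|V|+|w'|).
$$
We have $\Re(D_\lambda h,h)_{L^2}=0$ and $\inf\bar p>0$, so $\|h\|$ is controlled by the norm of the right-hand side. This bounds $\|\tau'\|$, and the first equation then bounds $|\lambda|\|\tau\|$. Together with \eqref{west}, we obtain
$$
\|\tau'\|+\|w''\|+|\lambda|\|V\|\le C(\|f\|_{\cB^1}+\|V\|+\|w'\|).
$$
Since $\|w'\|^2\le\|w\|\|w''\|$, the last two terms can be absorbed on the left when $|\lambda|$ is large. As $D_\lambda\tau=u'+f_1$, this proves the case $m=1$.

For $m\ge2$, apply the estimate of order $m-1$ to $V$ and to $V'$. We have $M_\lambda V'=f'+[\d_x,L]V$. The first row of $L$ has constant coefficients, so the commutator has zero first component, and
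$$\|[\d_x,L]V\|_{\cB^{m-1}}\le C(\|\tau\|_{H^{m-1}}+\|w\|_{H^m})\le C|V|_{m-1,\lambda}.$$
The result follows by induction.
\end{proof}

\subsection{Time-periodic solutions}

Fix $P>0$. We write $L^2H^m$ for $L^2(\R/P\Z;H^m(\R))$ and $\langle\cdot\rangle$ for the average in time. With $D=\d_t-s(0)\d_x$, define the Hilbert spaces of $\R^4$-valued functions
$$
\begin{aligned}
X^m&=\{(\tau,w):\ \tau,D\tau\in L^2H^m,\ \ w\in L^2H^{m+1},\ \ Dw\in L^2H^{m-1}\},\\
Y^m&=\{f:\ f_1\in L^2H^m,\ \ f_w\in L^2H^{m-1}\}.
\end{aligned}
$$
If $V=\sum e^{\lambda t}V_\lambda$, with $\lambda\in(2\pi i/P)\Z$, then $\|V\|^2_{X^m}$ is equivalent to $\sum|V_\lambda|^2_{m,\lambda}$. For finite sums, which are dense,
$$
\Big|\frac{d}{dt}\|V\|^2_{H^m}\Big|=2|(DV,V)_{H^m}|\le C\big(\|D\tau\|_{H^m}\|\tau\|_{H^m}+\|Dw\|_{H^{m-1}}\|w\|_{H^{m+1}}\big).
$$
Integrating in time gives the continuous embedding
\begin{equation}\label{embed}
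X^m\subset C(\R/P\Z;H^m).
\end{equation}

Consider the bounded operator
$$\cL V=\d_tV-LV-K\cA\langle V\rangle,\qquad \cL:X^m\to Y^m,$$
and the functional $\ell_0(V)=(\langle V\rangle,\bar U')_{L^2}$. When $P\in P_0\N$, we also set
$$
\Phi=\Re(e^{i\zeta_0t}\varphi),\qquad
\ell_1(V)=2(\langle e^{-i\zeta_0t}V\rangle,\varphi)_{L^2},\qquad
\Psi(f)=2\psi(\langle e^{-i\zeta_0t}f\rangle).
$$
Then $\ell_0(\Phi)=0$ and $\ell_1(\Phi)=1$. A time shift by $t_0$ preserves $\ell_0$ and multiplies $\ell_1$ by $e^{i\zeta_0t_0}$.

\begin{cor}\label{periodic}
If $P\notin P_0\N$, then $(\cL,\ell_0):X^m\to Y^m\times\R$ is an isomorphism. If $P\in P_0\N$, then $(\cL,\ell_0,\ell_1):X^m\to\ker\Psi\times\R\times\C$ is an isomorphism, where $\ker\Psi\subset Y^m$.
\end{cor}

\begin{proof}
The equation $\cL V=f$ is the system $M_\lambda V_\lambda=f_\lambda$. Proposition \ref{modes} solves each of these equations, subject only to $\Psi(f)=0$ in the second case. By Lemma \ref{high}, the Fourier series of the solutions converges in $X^m$. The kernel of $\cL$ consists of the functions $a_0\bar U'$ in the first case, and $a_0\bar U'+\Re(a_1e^{i\zeta_0t}\varphi)$ in the second. On these, $\ell_0=a_0\|\bar U'\|^2$ and $\ell_1=a_1$.
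\end{proof}

\section{Bifurcation: Proof of Theorem \ref{main}}\label{sec:bif}

For $\theta\ge0$, let $\rho(x)=e^{\theta\sqrt{1+x^2}}$. Let $X^m_\theta$ and $Y^m_\theta$ be the spaces with norms $\|\rho V\|_{X^m}$ and $\|\rho f\|_{Y^m}$.

\subsection{The perturbation equations}

Our parameter is $\mu=(\e,\alpha)$, close to $\mu_0=(0,1)$. Set
$$\beta=\alpha\,s(0)/s(\e),\qquad \bar U^\mu(x)=\bar U^\e(x/\beta),$$
and write
\begin{equation}\label{scale}
\tilde U(x,t)=\bar U^\e(x)+V(\beta x,\alpha t).
\end{equation}
Then $\tilde U$ is a solution of \eqref{symb} of period $P/\alpha$ if and only if $V$ is a solution of period $P$ of
\begin{equation}\label{pert}
\alpha\d_tV+\beta\d_x\cJ=\cG,
\end{equation}
where $\cG=G(\bar U^\mu+V)-G(\bar U^\mu)$ and
$$
\begin{aligned}
\cJ={}&F(\bar U^\mu+V)-F(\bar U^\mu)-\beta\big(B(\bar U^\mu+V)-B(\bar U^\mu)\big)(\bar U^\mu)'\\
&-\beta B(\bar U^\mu+V)\d_xV.
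\end{aligned}
$$
Here $F$, $B$ and $G$ are taken at the parameter value $\e$. Define
$$
\cF(\mu,V)=\alpha\d_tV+\beta\d_x\cJ-\cG-K\langle\cJ\rangle.
$$
Note that $\cF(\mu,0)=0$ and $\d_V\cF(\mu_0,0)=\cL$.

\begin{lem}\label{smooth}
For $m\ge1$ and $\theta\ge0$, $\cF$ is a $C^\infty$ map from a neighborhood of $(\mu_0,0)$ in $\R^2\times X^m_\theta$ to $Y^m_\theta$. Its zeros there are exactly the solutions of \eqref{pert}.
\end{lem}

\begin{proof}
By the choice of $\beta$, the first component is
$$\cF_1=\alpha D\tau-\beta\d_xu+\langle u+s(\e)\tau\rangle.$$
This is a combination of fixed bounded linear operators, with scalar coefficients smooth in $\mu$. Likewise $\d_tw=Dw+s(0)\d_xw$ is bounded into $\rho^{-1}L^2H^{m-1}$. It remains to see that $\cJ$ and $\cG$ are smooth with values in $\rho^{-1}L^2H^m$.

Both have the form $a_0(\mu,x,V)V+a_1(\mu,x,V)\d_xw$. For small $|V|$, the matrices $a_j$ and all their derivatives are bounded uniformly in $x$. Indeed, the powers of $x$ produced by differentiating $\bar U^\mu$ in $\mu$ multiply $x$-derivatives of the profile, which decay by Corollary \ref{decay}. Since $m\ge1$, $H^m(\R)$ is an algebra on which smooth functions act smoothly by composition. By \eqref{embed}, multiplication by $a_j(\mu,\cdot,V)$ is therefore a bounded operator on $L^2H^m$ that depends smoothly on $(\mu,V)\in\R^2\times X^m$. Applying these operators to $\rho V$ and $\rho\d_xw$, which lie in $L^2H^m$, proves smoothness.

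For $(\mu,V)$ close to $(\mu_0,0)$, the temperatures of $\bar U^\mu$ and $\bar U^\mu+V$ are below $T_i$ on $x\ge R$, so $\cG=0$ there. Average either \eqref{pert} or $\cF=0$ in time, and apply Lemma \ref{flux} with $J=\langle\cJ\rangle$ and $g=\langle\cG\rangle$. In both cases $K\langle\cJ\rangle=0$, so the two equations are equivalent.
\end{proof}

\subsection{The bifurcation equation}

Let $P\in P_0\N$. As in \cite{CR}, we put $V=rZ$ and divide by $r$. Define
$$
\cH(r,\mu,Z)=\Big(\int_0^1\d_V\cF(\mu,yrZ)Z\,dy,\ \ \ell_0(Z),\ \ \ell_1(Z)-1\Big)\in Y^m_\theta\times\R\times\C.
$$
For $r\ne0$ the first entry is $r^{-1}\cF(\mu,rZ)$. For small $\theta$ we have $\Phi\in X^m_\theta$, and $\cH$ is smooth near $(0,\mu_0,\Phi)$ and vanishes at that point.

\begin{prop}\label{branch}
Let $P\in P_0\N$ and $m\ge1$, and let $\theta\ge0$ be sufficiently small. Near $(0,\mu_0,\Phi)$ in $\R\times\R^2\times X^m_\theta$, the zeros of $\cH$ form a smooth curve $(r,\mu(r),Z(r))$.
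\end{prop}

\begin{proof}
By the implicit function theorem, it suffices to invert the derivative of $\cH$ in $(\mu,Z)$ at this point. It is
$$
\cD(\dot\mu,\dot Z)=\big(\cL\dot Z+Q\dot\mu,\ \ell_0(\dot Z),\ \ell_1(\dot Z)\big),\qquad
Q\dot\mu=\dot\mu\cdot\d_\mu\d_V\cF(\mu_0,0)\Phi.
$$

We first compute $\Psi(Q\dot\mu)$. Let $M(\mu):H^2\to\cB^1$ be the operator by which $\d_V\cF(\mu,0)$ acts on the coefficient of $e^{i\zeta_0t}$. It is smooth in $\mu$, and $M(\mu_0)=M_{i\zeta_0}$. By \eqref{scale} it is conjugate, through a dilation, to $i\alpha\zeta_0-L(\e)$. So it has an eigenfunction $\varphi_\mu$ with eigenvalue $\Lambda(\mu)=i\alpha\zeta_0-\lambda_+(\e)$, and
\begin{equation}\label{eig}
M(\mu_0)\varphi_\mu=\big(\Lambda(\mu)+M(\mu_0)-M(\mu)\big)\varphi_\mu.
\end{equation}
The right-hand side is $o(\|\varphi_\mu\|_{H^2})$ in $\cB^1$ as $\mu\to\mu_0$. Since $M(\mu_0)$ has closed range and kernel $\C\varphi$, we can normalize $\varphi_\mu$ so that $\varphi_\mu\to\varphi$ in $H^2$. Applying $\psi$ to \eqref{eig} gives
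$$\Lambda(\mu)\psi(\varphi_\mu)=\psi\big((M(\mu)-M(\mu_0))\varphi_\mu\big).$$
Hence $\Lambda$ is differentiable at $\mu_0$, and
$$
\Psi(Q\dot\mu)=\psi\big(\dot\mu\cdot\d_\mu M(\mu_0)\varphi\big)=i\zeta_0\dot\alpha-\lambda_+'(0)\dot\e.
$$
Because $\gamma'(0)\ne0$, this is an isomorphism from $\R^2$ to $\C$.

Take $\theta=0$. In the equation $\cD(\dot\mu,\dot Z)=(f,a_0,a_1)$, the necessary condition $\Psi(Q\dot\mu)=\Psi(f)$ determines $\dot\mu$. Corollary \ref{periodic} then determines $\dot Z$. So $\cD$ is invertible.

For $\theta>0$, conjugate $\cD$ by $\rho$ to obtain an operator on the unweighted spaces. In $\cL$, this replaces $\d_x$ by $\d_x-\theta x/\sqrt{1+x^2}$, a change of size $O(\theta)$ as an operator from $X^m$ to $Y^m$. Also $\rho Q\to Q$ and $\ell_j(\rho^{-1}\,\cdot)\to\ell_j$ in norm as $\theta\to0$, by dominated convergence and the exponential decay of $\varphi$, $\bar U'$ and their derivatives. The conjugated operator thus tends to $\cD$ in norm, and is invertible for small $\theta$.
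\end{proof}

\subsection{Existence}

\begin{proof}[Proof of Theorem {\rm\ref{main}(i)}]
Apply Proposition \ref{branch} with $P=P_0$, $m=4$ and a fixed $\theta>0$. Write $\mu(r)=(\e(r),\alpha(r))$ and $V^r=rZ(r)$. By Lemma \ref{smooth}, formula \eqref{scale} defines a solution $\tilde U^r$ of \eqref{symb}, of period $P(r)=P_0/\alpha(r)$.

Take $\theta_0\le\theta$, and $r_0$ so small that $\beta\ge3/4$. Then
\begin{equation}\label{room}
(1+|x|)\,\omega(x)^{1/2}\le C\rho(\beta x).
\end{equation}
By \eqref{embed}, $r\mapsto\rho Z(r)$ is smooth with values in $C(\R/P_0\Z;H^4)$. This gives the upper bound in \eqref{size}. Since $L(0)$ is real and $i\zeta_0$ is not, $\Re\varphi$ and $\Im\varphi$ are linearly independent. Hence $\min_t\|\Phi(t)\|>0$, and the lower bound follows from $Z(r)\to\Phi$ and $\omega\ge1$.

By \eqref{pert}, $r\mapsto\rho\,\d_tV^r$ is continuous with values in $C(\R/P_0\Z;H^2)$. The derivatives of $V^r(\beta x,\alpha t)$ in $t$ and in $r$ are
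$$
\alpha\,\d_tV^r\qquad\mbox{and}\qquad \d_rV^r+\beta'(r)\,x\,\d_xV^r+\alpha'(r)\,t\,\d_tV^r,
$$
with the derivatives of $V^r$ evaluated at $(\beta x,\alpha t)$. By \eqref{room}, both are continuous in $(r,t)$ with values in $H^2_\omega$.
\end{proof}

\subsection{Auxiliary energy estimate}

The next lemma converts smallness at one time into smallness in $X^1$.

\begin{lem}\label{energy}
Let $P_2>0$, let $\e$ be small, and let $\bar U^\e+V$ solve \eqref{symb}, with $V=(\tau,w)\in C([0,P_2];H^2)$. If $\|V(0)\|_{H^1}$ is sufficiently small, then
$$
\sup_{0\le t\le P_2}\|V\|_{H^1}^2+\int_0^{P_2}\big(\|w\|_{H^2}^2+\|\d_tw\|^2\big)\,dt\le C\|V(0)\|_{H^1}^2.
$$
The smallness threshold and the constant $C$ are uniform in $\e$.
\end{lem}

\begin{proof}
As long as $\|V\|_{H^1}$ is small, we have
$$\d_t\tau-s\d_x\tau=\d_xu,\qquad \d_tw-b(\bar U^\e+V)\d_x^2w=N,$$
with $|N|\le C(|V|+|\d_xV|+|\d_xV||\d_xw|)$. By Sobolev embedding,
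$$\|N\|\le C\|V\|_{H^1}(1+\|\d_x^2w\|).$$
Take the $L^2$ products of the two equations with $\tau-\d_x^2\tau$ and $\Sigma(w-\d_x^2w)$. By \eqref{parab}, Young's inequality and the smallness of $\|V\|_{H^1}$,
$$
\frac{d}{dt}\big(\|\tau\|_{H^1}^2+\|\Sigma^{1/2}w\|_{H^1}^2\big)+c_0\|\d_x^2w\|^2\le C\|V\|_{H^1}^2.
$$
By Gronwall's inequality and continuity, $\|V\|_{H^1}$ stays small on $[0,P_2]$, and the bounds on $V$ and $w$ hold. The equation for $w$ then bounds $\d_tw$.
\end{proof}

\subsection{Uniqueness}

\begin{proof}[Proof of Theorem {\rm\ref{main}(ii)}]
By compactness, it is enough to fix $P\in[P_1,P_2]$ and to find $\delta>0$ such that the conclusion holds for periods $\tilde P\in[P_1,P_2]$ with $|\tilde P-P|<\delta$. Given such a solution, set $\alpha=P/\tilde P$ and define $V$ by \eqref{scale}. Then $V$ has period $P$ and solves \eqref{pert}. By Lemma \ref{energy} and the equation $\alpha D\tau=\beta\d_xu$,
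\begin{equation}\label{small}
|\mu-\mu_0|+\|V\|_{X^1}\le C\delta.
\end{equation}

Translating $\tilde U$ in space replaces $V$ by
$$V^y(x,t)=\bar U^\mu(x+y)-\bar U^\mu(x)+V(x+y,t).$$
The function $y\mapsto\ell_0(\bar U^\mu(\cdot+y)-\bar U^\mu)$ vanishes at $0$, and its derivative is at least $\frac12\|\bar U'\|^2$ for $(\mu,y)$ near $(\mu_0,0)$. The last term of $V^y$ contributes to $\ell_0$ a continuous function of $y$ of size $O(\delta)$. By the intermediate value theorem, $\ell_0(V^y)=0$ for some $y=O(\delta)$. We may thus assume that $\ell_0(V)=0$, with \eqref{small} still in force.

By Lemma \ref{smooth}, $\cF(\mu,V)=0$. Since also $\cF(\mu,0)=0$,
\begin{equation}\label{quad}
\|\cL V\|_{Y^1}=\|\cL V-\cF(\mu,V)\|_{Y^1}\le C\delta\|V\|_{X^1}.
\end{equation}
If $P\notin P_0\N$, Corollary \ref{periodic} gives $\|V\|_{X^1}\le C\delta\|V\|_{X^1}$. So $V=0$ for small $\delta$, that is, $\tilde U=\bar U^\e$.

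If $P\in P_0\N$, translate in time so that $r:=\ell_1(V)$ is real and nonnegative; note that $r\le C\delta$. Both $\ell_0$ and $\ell_1$ vanish on $V-r\Phi$, and $\cL\Phi=0$. Corollary \ref{periodic} and \eqref{quad} therefore give
$$\|V-r\Phi\|_{X^1}\le C\delta\|V\|_{X^1}.$$
For small $\delta$, it follows that either $V=0$, or $r>0$ and $\|V/r-\Phi\|_{X^1}\le C\delta$.

In the second case, $(r,\mu,V/r)$ is a zero of $\cH$ close to $(0,\mu_0,\Phi)$. The curve used in part (i) consists of $P_0$-periodic functions, so it is also a curve of zeros of $\cH$ in the space $X^1$ of $P$-periodic functions. By Proposition \ref{branch}, applied with this $P$ and with $m=1$, $\theta=0$, there are no other zeros nearby. Hence $\mu=\mu(r)$ and $V=rZ(r)$, that is, $\e=\e(r)$ and $\tilde U=\tilde U^r$.
\end{proof}

\end{document}
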